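\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage{hyperref}
\swapnumbers
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Expl}[Thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Isom}{Isom}

\title[Injective Hulls of Split-Decomposable Spaces]{Median and CAT(0) Structures on Injective Hulls of Arbitrary Split-Decomposable Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
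We determine the injective hull of every metric space whose five-point subspaces are totally split-decomposable, with no assumption of integrality, discreteness or local finite dimension. The hull is obtained from a complete median space by collapsing certain four-dimensional boxes to rhombic dodecahedra. It carries an invariant bi-Lipschitz equivalent CAT(0) metric if and only if the number of pairwise incompatible splits is bounded. The proofs rest on an extension of the Bandelt--Dress decomposition to all metric spaces, in which the sum over splits becomes an integral. These results extend theorems of Pav\'on and of Huber, Koolen and Moulton.

As an application, every finitely generated group with a totally split-decomposable word metric acts properly and cocompactly on a CAT(0) cube complex and on its injective hull. No hyperbolicity and no further condition on the splits is needed.
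\end{abstract}

\maketitle

\section{Introduction}

Bandelt and Dress \cite{BanD} showed in 1992 that a metric on a finite set is canonically a weighted sum of split metrics plus a residue from which no split can be removed. When the residue vanishes, Isbell's injective hull is well understood. Dress, Huber and Moulton \cite{DHM98,DHM02} described it as an image of the Buneman complex, and Huber, Koolen and Moulton determined first its cells \cite{HKM06} and later its whole polytopal structure \cite{HKM19}. Pav\'on \cite{Pav} treated infinite spaces whose metric is integer-valued and satisfies a local rank condition. The introduction of \cite{HKM19} raises the problems of extending its results to infinite spaces and of relating them to CAT(0) geometry.

Our first aim is to describe the hull without any finiteness or discreteness assumption. The second is to decide exactly when it is bi-Lipschitz equivalent to a CAT(0) space.

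Throughout, $X$ is a set with at least two points. A \textit{partial split} of $X$ is a pair $S=\{A,B\}$ of disjoint non-empty subsets, called its \textit{sides}. It is a \textit{split} if $A\cup B=X$. In that case $\delta_S(x,y)$ is $1$ if $S$ separates $x$ from $y$, and $0$ otherwise. Two splits are \textit{incompatible} if each side of one meets each side of the other. For a pseudometric $d$, writing $ab$ for $d(a,b)$, the \textit{isolation index} of a partial split is
\[
\alpha^d_{\{A,B\}}:=\frac12\inf_{a,a'\in A,\ b,b'\in B}
\bigl[\max\{ab+a'b',\,ab'+a'b,\,aa'+bb'\}-aa'-bb'\bigr].
\]
The splits with $\alpha_S=\alpha^d_S>0$ are the \textit{$d$-splits}, and we denote their set by $\cS$. One calls $d$ \textit{totally split-decomposable} if $d=\sum_{S\in\cS}\alpha_S\delta_S$.

This notion is too narrow for continuous spaces, because a connected metric space has no $d$-splits at all. We call $d$ \textit{finitely decomposable} if its restriction to every set of at most five points is totally split-decomposable. Every totally split-decomposable metric has this property (Remark~\ref{Rem:atomic}). So do $\R$-trees and boundaries of Riemannian discs. The \textit{split rank} of such a space is the supremum, over finite subsets $Y$, of the largest number of pairwise incompatible $d|_Y$-splits.

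Given a partition of $X$ into six non-empty \textit{parts} $X_i^{\pm}$, $i=1,2,3$, the family $O$ of the eight sets
\[
F_s:=X_1^{s_1}\cup X_2^{s_2}\cup X_3^{s_3},\qquad s\in\{\pm1\}^3,
\]
is called \textit{octahedral}. We identify $O$ with the system of four splits that it defines. The parts $X_i^+$ and $X_i^-$ are \textit{opposite}. A split system is \textit{octahedral-free} if it has no octahedral subsystem.

Let $\Delta(X,d)$ be the set of all $f\in\R^X$ with $f(x)+f(y)\ge d(x,y)$ for all $x,y$. The injective hull $\E(X,d)$ consists of the pointwise minimal elements of $\Delta(X,d)$, that is, of those with
\[
\inf_{y\in X}\,[f(x)+f(y)-d(x,y)]=0\quad\text{for all }x\in X.
\]
It is complete for the metric $d_\infty(f,g):=\|f-g\|_\infty$; see \cite{Lan}. In Section~\ref{sec:B} we define the \textit{Buneman space} $(\B,d_1)$ of $(X,d)$. It is an explicit subset of an $L^1$-space and contains an isometric copy of $X$. Let $\kappa$ send each point of $\B$ to its distance function on $X$. Our main result reads as follows.

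\begin{Thm}\label{Thm:main}
Let $(X,d)$ be a finitely decomposable metric space of split rank $n\le\infty$.
\begin{enumerate}[(1)]
\item $\B$ is a complete geodesic median metric space of rank at most $n$, and $\kappa\colon\B\to\E(X,d)$ is surjective, $1$-Lipschitz and $\Isom(X)$-equivariant.
\item Each octahedral subsystem $O$ of $\cS$ determines a four-dimensional box $\B_O\subset\B$, which $\kappa$ maps affinely onto a rhombic dodecahedron. If $\phi\ne\psi$ do not lie in a common $\B_O$, then $\kappa\phi\ne\kappa\psi$, and for $n<\infty$ one has
\begin{equation}\label{eq:bilip}
d_1(\phi,\psi)\le n\,d_\infty(\kappa\phi,\kappa\psi).
\end{equation}
In particular, $\kappa$ is bijective if and only if $\cS$ is octahedral-free.
\item If $n<\infty$, then $\E(X,d)$ carries an $\Isom(X)$-invariant CAT(0) metric $\rho$ with
\[
\tfrac1{2n}\,d_\infty\le\rho\le n\,d_\infty .
\]
If $n=\infty$, then $\E(X,d)$ has no bi-Lipschitz embedding into any CAT(0) space.
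\end{enumerate}
\end{Thm}

A metric space is \textit{median} if for any three points there is exactly one point lying between each two of them. Its \textit{rank} is the supremum of all $k$ such that $\{0,1\}^k$ embeds in it by a map preserving medians. By a \textit{rhombic dodecahedron} we mean a Minkowski sum of four segments in a three-dimensional space, any three of which are linearly independent. The constant in \eqref{eq:bilip} is optimal for odd $n$ (Example~\ref{Ex:cycles}). Note that (3) allows octahedral subsystems.

To describe cells, let $A(f)$ be the set of pairs $\{x,y\}$, possibly with $x=y$, such that $f(x)+f(y)=d(x,y)$. Following \cite{Lan}, let $\E'(X,d)$ be the set of $f\in\E(X,d)$ for which these pairs cover $X$. The \textit{cell} of such an $f$ is $[f]:=\{g\in\E(X,d):A(f)\subset A(g)\}$.

\begin{Thm}\label{Thm:cells}
Let $d$ be a totally split-decomposable metric with $\inf_{S\in\cS}\alpha_S>0$, for instance an integer-valued one. Then $\B$ is the CAT(0) cube complex dual to $\cS$, one has $\E(X,d)=\E'(X,d)$, and every cell is a finite-dimensional parallelotope or a rhombic dodecahedron $\kappa(\B_O)$. The following are equivalent:
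\begin{enumerate}[(i)]
\item $\cS$ is octahedral-free;
\item all cells are parallelotopes;
\item $\kappa$ is an isomorphism of cell complexes which is affine on each cube.
\end{enumerate}
\end{Thm}

This contains \cite[Theorem~1.1]{Pav} and removes its local rank condition, which bounds the dimensions of the cells near each point and is not automatic (Example~\ref{Ex:cycles}). The combinatorial condition used there is equivalent to (i) by Lemma~\ref{Lem:oct}. For finite $X$, Theorem~\ref{Thm:cells} and the description of the image and fibres of $\kappa$ are due to \cite{DHM98,DHM02,HKM06,HKM19}.

We turn to groups. For a totally split-decomposable word metric satisfying (i), \cite[Theorem~1.2]{Pav} gives a proper action on a CAT(0) cube complex when intervals are stable, and a cocompact one when the group is hyperbolic. None of these three hypotheses is needed.

\begin{Thm}\label{Thm:groups}
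Let $X$ be the vertex set of a connected locally finite graph whose path metric $d$ is finitely decomposable. Then $\B$ is a locally finite CAT(0) cube complex and $\E(X,d)$ is proper. A group acting on the graph with finite vertex stabilizers and finitely many vertex orbits acts properly and cocompactly on both $\B$ and $\E(X,d)$. This applies to every finitely generated group with a totally split-decomposable word metric.
\end{Thm}

Properness of the action on $\B$ is a general fact about spaces with walls \cite{ChaN,Nic}. The new assertions are local finiteness and cocompactness.

The construction of $\B$ requires a decomposition theory for arbitrary metrics. Let $\cH:=2^X\setminus\{\emptyset,X\}$, a locally compact space in the product topology. The sets
\[
[A|B]:=\{H\in\cH: A\subset H,\ B\cap H=\emptyset\},
\]
where $\{A,B\}$ is a partial split with finite sides, form a base of compact open sets. A \textit{split measure} is a Radon measure $\mu$ on $\cH$ that is invariant under $H\mapsto H^c:=X\setminus H$. (Radon means Borel, finite on compact sets, and inner regular on all Borel sets.) It defines the pseudometric $d_\mu(x,y):=\mu[x|y]$. This way of encoding measured walls is taken from \cite{CSV}.

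\begin{Thm}\label{Thm:dec}
Let $d$ be any pseudometric on $X$. Among the split measures with $\mu[A|B]\le\alpha^d_{\{A,B\}}$ for all finite partial splits there is a largest one, $\mu=\mu_d$. It has the following properties.
\begin{enumerate}[(i)]
\item $\mu\{H\}=\alpha^d_{\{H,H^c\}}$ for all $H\in\cH$.
\item $d_0:=d-d_\mu$ is a pseudometric with $\mu_{d_0}=0$. It vanishes if and only if $d$ is finitely decomposable.
\item $\Delta(X,d)=\Delta(X,d_0)+\Delta(X,d_\mu)$ and $\E(X,d)\subset\E(X,d_0)+\E(X,d_\mu)$.
\end{enumerate}
\end{Thm}

Section~\ref{sec:dec} proves Theorem~\ref{Thm:dec}. Section~\ref{sec:B} studies the Buneman space and proves Theorem~\ref{Thm:main}(1), (2) and Theorem~\ref{Thm:cells}. Section~\ref{sec:cat} proves Theorem~\ref{Thm:main}(3), using a theorem of Bowditch, and Theorem~\ref{Thm:groups}. Examples are collected in Section~\ref{sec:ex}.

\section{Decomposition Theory for Arbitrary Metrics}\label{sec:dec}

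We use the following results of \cite{BanD} on a finite pseudometric space $(Y,d)$.
\begin{enumerate}[(D1)]
\item The isolation indices of the splits extending a partial split $S_0$ have sum at most $\alpha^d_{S_0}$.
\item If $0\le\lambda_S\le\alpha^d_S$ for all splits $S$, then $d':=d-\sum\lambda_S\delta_S$ is a pseudometric and $\alpha_S^{d'}=\alpha^d_S-\lambda_S$.
\item In this situation, $\Delta(Y,d)=\Delta(Y,d')+\sum\lambda_S\Delta(Y,\delta_S)$.
\item $d$ is totally split-decomposable if its restrictions to all sets of at most five points are.
\end{enumerate}

For a split measure $\mu$, let $Q$ be the convex set of Borel functions $\phi\colon\cH\to[0,1]$, modulo null sets, such that $\phi(H)+\phi(H^c)=1$ and
\[
\kappa\phi(x):=\int_{\{H:\,x\notin H\}}\phi\,d\mu<\infty\quad\text{for all }x\in X.
\]
Finiteness for one $x$ suffices, since $\mu[x|y]<\infty$. Let $\phi_x\in Q$ be the indicator function of $\{H:x\in H\}$, and put
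\[
d_1(\phi,\psi):=\frac12\int|\psi-\phi|\,d\mu=\int(\psi-\phi)^+d\mu .
\]
Then $d_1(\phi_x,\phi_y)=d_\mu(x,y)$ and $\kappa\phi(x)=d_1(\phi,\phi_x)$. Hence $d_1$ is finite, and the affine map $\kappa$ is $1$-Lipschitz. The integrals of $\phi$ over $[x|y]$ and $[y|x]$ add up to $\mu[x|y]$, so
\begin{equation}\label{eq:slack}
\kappa\phi(x)+\kappa\phi(y)-d_\mu(x,y)=2\int_{\{H:\,x,y\notin H\}}\phi\,d\mu .
\end{equation}
In particular $\kappa(Q)\subset\Delta(X,d_\mu)$.

\begin{proof}[Proof of Theorem~\ref{Thm:dec}]
For a finite partial split $\{A,B\}$ and a finite set $Y\supset A\cup B$, let $m^d_Y(A,B)$ be the sum of the isolation indices of the splits of $Y$ extending $\{A,B\}$. By (D1) it does not increase with $Y$. Its limit $m(A,B)$ is symmetric and satisfies
\[
m(A,B)=m(A\cup\{x\},B)+m(A,B\cup\{x\})\qquad(x\notin A\cup B).
\]
For all large finite $Y$, a given compact open subset of $\cH$ is a disjoint union of sets $[A|B]$ with $A\cup B=Y$. So $m$ defines a finitely additive function on compact open sets. By the Riesz representation theorem it extends to a unique split measure $\mu$, and $\mu[A|B]\le\alpha^d_{\{A,B\}}$. Any split measure $\nu$ obeying these inequalities has $\nu[A|B]\le m^d_Y(A,B)$ for all $Y$. Hence $\nu\le\mu$.

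(i) If $Y$ is finite and meets both $H$ and $H^c$, then
\[
\alpha^d_{\{H,H^c\}}\le\mu[Y\cap H\,|\,Y\setminus H]\le\alpha^d_{\{Y\cap H,\,Y\setminus H\}} .
\]
Here the first inequality holds because the isolation index does not decrease under restriction. Now take the infimum over $Y$.

(ii) On a finite set $Y$ we have $d_\mu=\sum\lambda_S\delta_S$, where $S=\{A,B\}$ runs over the splits of $Y$ and $\lambda_S:=\mu[A|B]\le\alpha^d_S$. By (D2), $d_0$ is a pseudometric and $\alpha_S^{d_0}=\alpha_S^d-\lambda_S$. Summing, we get $m_Y^{d_0}(A,B)=m^d_Y(A,B)-\mu[A|B]$ for every partial split of $Y$. This tends to $0$, so $\mu_{d_0}=0$. If $d$ is finitely decomposable, then $m^d_Y(\{x\},\{y\})=d(x,y)$ by (D4), and $d_0=0$. Conversely, if $d_0=0$, then $\lambda_S=\alpha^d_S$, so $d|_Y$ is totally split-decomposable.

(iii) Let $f\in\Delta(X,d)$ and fix $o\in X$. For finite $Y\ni o$ put
\[
Q_Y:=\{\phi\in Q:(f-\kappa\phi)|_Y\in\Delta(Y,d_0)\}.
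\]
By (D3) there are $f_S\in\Delta(Y,\delta_S)$ with $f|_Y-\sum\lambda_Sf_S\in\Delta(Y,d_0)$. We may lower each $f_S$ until it is minimal. For $S=\{A,B\}$ it then equals a constant $t_A\ge0$ on $B$ and $t_B=1-t_A\ge0$ on $A$. Put $t_\emptyset:=0$, $t_Y:=1$ and $\phi(H):=t_{H\cap Y}$. Then $\kappa\phi|_Y=\sum\lambda_Sf_S$, so $Q_Y\ne\emptyset$.

Every $\phi\in Q_Y$ satisfies $\int|\phi-\phi_o|^2d\mu\le2\kappa\phi(o)\le2f(o)$. Thus $Q_Y-\phi_o$ is a bounded convex subset of $L^2(\mu)$. It is closed by Fatou's lemma, hence weakly compact. The sets $Q_Y$ decrease as $Y$ grows, so there is
\begin{equation}\label{eq:onto}
\phi\in Q\quad\text{with}\quad f-\kappa\phi\in\Delta(X,d_0).
\end{equation}
This proves one inclusion in the formula for $\Delta(X,d)$, and the other is trivial. If $f$ is minimal, then so are both summands.
\end{proof}

\begin{Rem}\label{Rem:atomic}
By (i) and (ii), $\sum_{S\in\cS}\alpha_S\delta_S\le d_\mu\le d$. So $d$ is totally split-decomposable exactly when it is finitely decomposable and $\mu_d$ is a sum of point masses. If $d$ is integer-valued, then $\mu_d[A|B]\in\frac12\Z$, so each point of $\supp\mu_d$ has mass at least $\frac12$. The two notions then agree.

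For finitely decomposable $d$, the proof of (ii) shows that the non-trivial traces of $\supp\mu_d$ on a finite set $Y$ are the sides of the $d|_Y$-splits. The split rank is therefore the supremum of the sizes of finite families of pairwise incompatible splits with sides in $\supp\mu_d$.
\end{Rem}

A family $\cW\subset\cH$ closed under complements is \textit{weakly compatible} if there are no four points for which $\cW$ meets all three sets $[x_0x_1|x_2x_3]$, $[x_0x_2|x_1x_3]$, $[x_0x_3|x_1x_2]$. One of the three corresponding isolation indices always vanishes. Hence $\supp\mu_d$ is weakly compatible.

\section{The Buneman Space and the Injective Hull}\label{sec:B}

We begin with three lemmas on weak compatibility. Part (a) of the first is the weak hierarchy property of Bandelt and Dress; see also \cite{DHM00}.

\begin{Lem}\label{Lem:helly}
Let $\cW$ be weakly compatible.
\begin{enumerate}[(a)]
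\item If $H_1,\dots,H_k\in\cW$ avoid a common point, then $\bigcap_lH_l=H_i\cap H_j$ for some $i,j$.
\item Let $K\subset\cW$ be non-empty and compact, and suppose any two members of $K$ meet. Then there is a finite set $Y$ in which any two members meet. For every such $Y$ and every $x\in X$, the members of $K$ avoiding $x$ have a common point in $Y$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) By induction it suffices to treat $k=3$. Let $x_0$ be the avoided point. If the claim fails, there are points $x_i\in(H_j\cap H_l)\setminus H_i$ for $\{i,j,l\}=\{1,2,3\}$. Then $H_i^c\in[x_0x_i|x_jx_l]$ for all $i$, a contradiction.

(b) The open sets $\{(H,H'):y\in H\cap H'\}$ cover $K\times K$, and a finite subcover gives $Y$. The members avoiding $x$ have finitely many traces on $Y$. Choose one member for each trace and apply (a).
\end{proof}

Part (a) of the next lemma is a form of \cite[Theorem~1]{HKM19}. We give a short proof that works for any $X$.

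\begin{Lem}\label{Lem:oct}
Let $\cW$ be weakly compatible.
\begin{enumerate}[(a)]
\item If $O\subset\cW$ is octahedral and $H\in\cW\setminus O$, then $H$ or $H^c$ lies in one part of $O$. Hence the members of $O$ are isolated in $\cW$, no other split from $\cW$ is incompatible with a split of $O$, and distinct octahedral subfamilies of $\cW$ are disjoint.
\item Suppose that the traces of $\cW$ on $Z\subset X$ include an octahedral family $O_Z$ of $Z$. Then $\{H\in\cW:H\cap Z\in O_Z\}$ is an octahedral family of $X$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) If neither $H$ nor $H^c$ meets two opposite parts, then $H\in O$. So we may assume that $H$ contains points $a^\pm\in X_i^\pm$. Suppose $H^c$ contains points $b,c$ from two of the other four parts. Then $H\in[a^+a^-|bc]$, while $O$ meets both $[a^+b|a^-c]$ and $[a^+c|a^-b]$. This is impossible. Thus $H$ contains three of these four parts, among them an opposite pair $X_j^\pm$. The same argument with $j$ in place of $i$ shows that $H^c$ meets only one part.

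For the consequences, note that a member of $O$ is determined within $\cW$ by its trace on six representatives of the parts, and that the four splits of an octahedral family are pairwise incompatible.

(b) Choose $G_1,\dots,G_4\in\cW$ whose traces are the four sets $F_s\in O_Z$ with $s_1s_2s_3=1$. Each point of $Z$ lies in exactly two of the $G_k$, and all six pairs occur. So the intersection of any three $G_k$ is strictly smaller than their pairwise intersections. By Lemma~\ref{Lem:helly}(a), no point of $X$ is avoided by three of them. The same holds for the complements. Hence every point of $X$ lies in exactly two $G_k$. This partitions $X$ into six parts, for which the sets $G_k$ and $G_k^c$ form an octahedral family. By (a), no other member of $\cW$ has its trace in $O_Z$.
\end{proof}

A family \textit{shatters} a set if all subsets of that set occur as traces. The following is our substitute, for measures, of the classification of finite incompatible split systems in \cite{DHM00}.

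\begin{Lem}\label{Lem:antipodal}
Let $\lambda$ be a finite split measure with weakly compatible support $\cW$. Assume that $\inf_{x'}\lambda\{H:x,x'\notin H\}=0$ for every $x\in X$. If $\cW$ shatters a three-point set, then $\cW$ is octahedral.
\end{Lem}
\begin{proof}
Let $\{x_1,x_2,x_3\}$ be shattered. Each of the eight traces occurs on an open set that meets $\cW$, so these eight sets have measure at least some $c>0$. By the hypothesis and symmetry, there are points $x_i'$ such that the sets not separating $x_i$ from $x_i'$ have measure less than $c/3$. Each of the eight traces is then realized by a member of $\cW$ that separates all three pairs $x_i,x_i'$. By Lemma~\ref{Lem:oct}(b), $\cW$ contains an octahedral family $O$. Its members are isolated in $\cW$, so they have positive mass.

Let $i\ne j$ and $x\in X_j^+$. If $x'\notin X_j^-$, then some member of $O$ avoids both $x$ and $x'$. So the infimum in the hypothesis is still $0$ when taken over $x'\in X_j^-$ only. Every subset of $X_i^\pm$ avoids $x$ and all such $x'$. The sets contained in one part therefore form a null set, and Lemma~\ref{Lem:oct}(a) gives $\cW=O$.
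\end{proof}

From now on $(X,d)$ is a finitely decomposable metric space of split rank $n$. We put $\mu:=\mu_d$, so that $d=d_\mu$.

\begin{Def}
The \textit{Buneman space} $\B$ is the set of $\phi\in Q$ with the following property: for each $x\in X$ there is a null set $N_x$ such that any two sets $H,H'\notin N_x$ that avoid $x$ and satisfy $\phi(H),\phi(H')>0$ meet.
\end{Def}

For finite $X$ this is the Buneman complex, up to a change of coordinates. The construction is in the spirit of the median space that \cite{CDH} associates with measured walls. Clearly $\phi_x\in\B$ for all $x$, the group $\Isom(X)$ acts isometrically on $\B$, and $\kappa$ is equivariant.

\begin{Lem}\label{Lem:onto}
One has $\B=\{\phi\in Q:\kappa\phi\in\E(X,d)\}$ and $\kappa(\B)=\E(X,d)$.
\end{Lem}
\begin{proof}
Let $\phi\in\B$, $x\in X$ and $\eps>0$. Choose a compact set
\[
K\subset\{H\in\supp\mu\setminus N_x: x\notin H,\ \phi(H)>0\}
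\quad\text{with}\quad\int_K\phi\,d\mu>\kappa\phi(x)-\eps .
\]
By Lemma~\ref{Lem:helly}(b), some $y$ lies in all members of $K$. For this $y$ the right side of \eqref{eq:slack} is less than $2\eps$. So $\kappa\phi\in\E(X,d)$.

Conversely, let $\kappa\phi\in\E(X,d)$ and $x\in X$. Choose points $y_k$ for which the integral in \eqref{eq:slack} is at most $2^{-k}$. By the Borel--Cantelli lemma, almost every $H$ with $x\notin H$ and $\phi(H)>0$ contains all but finitely many $y_k$. So $\phi\in\B$.

Finally, for $f\in\E(X,d)$, \eqref{eq:onto} gives $\phi\in Q$ with $\kappa\phi\le f$. Equality holds because $f$ is minimal.
\end{proof}

\begin{Lem}\label{Lem:compact}
Let $\phi\in\B$, and let $K,L\subset\{\phi>0\}$ be compact sets such that no member of $K$ is the complement of a member of $L$. After removing a null set, every member of $K$ meets every member of $L$.
\end{Lem}
\begin{proof}
The open sets $\{(H,H'):x\in H\cap H'\text{ or }x\notin H\cup H'\}$ cover $K\times L$. Take a finite subcover and remove the corresponding sets $N_x$.
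\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}(1)]
The assertions on $\kappa$ have been proved. By Lemma~\ref{Lem:onto}, $\B-\phi_o$ is closed in $L^1(\mu)$ for any $o\in X$, so $\B$ is complete. The space $L^1(\mu)$ is median, with the pointwise median. If the median of $\phi_1,\phi_2,\phi_3\in\B$ is positive at $H$ and at $H'$, then some $\phi_i$ is positive at both. Hence $\B$ is closed under medians.

By Menger's theorem, $\B$ is geodesic once we find a third point between any $\phi\ne\psi$. Put $\nu:=(\psi-\phi)^+\mu$. The median of $\phi,\psi,\phi_x$ has distance $\nu\{H:x\in H\}$ from $\phi$ and distance $\nu\{H:x\notin H\}$ from $\psi$. If $\supp\nu$ has two distinct members, both distances are positive for $x$ in their symmetric difference. Otherwise $\phi$ and $\psi$ differ only on the two sides of one split. Exactly one of these sides avoids a given point $x$. On the sets avoiding $x$, the mean $(\phi+\psi)/2$ is therefore dominated by $\phi$ or by $\psi$. So the mean belongs to $\B$.

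To bound the rank, let $t\mapsto c_t$ be a median-preserving embedding of $\{0,1\}^k$ in $\B$. For almost every $H$, the map $t\mapsto c_t(H)$ preserves medians. Its non-trivial superlevel sets are then nested facets of the cube, so it depends on at most one coordinate. Let $P_i^1$ be the set of $H\in\supp\mu$ for which it is a strictly increasing function of $t_i$ alone. This set is not null, by injectivity and symmetry. Choose a compact non-null set $K_i^1\subset P_i^1$, and let $K_i^0$ consist of the complements of its members. These $2k$ compact sets are disjoint, and $c_t>0$ on $K_i^{t_i}$. Apply Lemma~\ref{Lem:compact} to $c_t$, $K_i^{t_i}$, $K_j^{t_j}$ for all $t$ and all $i\ne j$. Choose $H_i\in K_i^1$ such that $H_i$ and $H_i^c$ lie outside all the resulting null sets. The splits $\{H_i,H_i^c\}$ are pairwise incompatible, so $k\le n$.
\end{proof}

By Lemma~\ref{Lem:oct}(a) and Theorem~\ref{Thm:dec}(i), the octahedral subfamilies of $\supp\mu$ are exactly the octahedral subsystems of $\cS$, and their members have positive mass. For such an $O$ put
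\[
\B_O:=\{\phi\in Q:\phi(H)=0\text{ for almost every $H$ contained in a part of }O\}.
\]
An element of $\B_O$ is determined by its values on the four splits of $O$. These values are arbitrary, and $\B_O\subset\B$, because the integral in \eqref{eq:slack} vanishes for $x,y$ in opposite parts. Thus $\B_O$ is a four-dimensional box. Let $\pi_O\colon\B\to\B_O$ be the $1$-Lipschitz retraction that keeps the values on $O$. We call the six points $\pi_O\phi_x$, $x\in X$, the \textit{gates} of $\B_O$.

\begin{Lem}\label{Lem:box}
Let $O\subset\supp\mu$ be octahedral.
\begin{enumerate}[(a)]
\item $\kappa(\B_O)$ is affinely isometric to a rhombic dodecahedron in $\ell^3_\infty$. Two distinct points of $\B_O$ with the same image differ on all four splits of $O$.
\item If $v$ is a gate and $\psi\in\B_O$, then $d_1(v,\psi)=d_\infty(\kappa v,\kappa\psi)$.
\item If $\phi\in\B\setminus\B_O$, then $\pi_O\phi$ is a gate. Two distinct points of $\B$ that agree almost everywhere outside $O$ both lie in $\B_O$.
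\end{enumerate}
\end{Lem}
\begin{proof}
(a) For $\phi,\psi\in\B_O$, the function $\kappa\phi-\kappa\psi$ equals $\pm w_i$ on $X_i^\pm$, where
\begin{equation}\label{eq:w}
w=w(\phi,\psi):=\sum_{s_1s_2s_3=1}\mu\{F_s\}\,(\psi-\phi)(F_s)\,s\ \in\R^3 .
\end{equation}
Any three of the four vectors $s$ are linearly independent, and (a) follows.

(b) If $v=\pi_O\phi_x$, then $\kappa\psi(x)-\kappa v(x)=d_1(v,\psi)$.

(c) There is a part $P$ such that $\phi$ is positive on a non-null set of subsets of $P$. Let $F\in O$ be disjoint from $P$, and take $x\notin F\cup P$. Since $F$ has positive mass, $F\notin N_x$, and the definition of $\B$ forces $\phi(F)=0$. So $\pi_O\phi=\pi_O\phi_p$ for $p\in P$. In particular, the values of $\phi$ on $O$ are determined by its values outside $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:main}(2)]
Let $\phi\ne\psi$ be points of $\B$ that lie in no common $\B_O$. Put $u:=\psi-\phi$, $\nu:=u^+\mu$ and $\chi_x:=2\phi_x-1$. Both $u$ and $\chi_x$ change sign under complementation, and
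\begin{equation}\label{eq:diff}
\kappa\phi(x)-\kappa\psi(x)=\frac12\int\chi_x\,u\,d\mu=\int\chi_x\,d\nu .
\end{equation}
By Lemma~\ref{Lem:box}(c), neither $|u|\mu$ nor $\nu$ is concentrated on an octahedral subfamily of $\supp\mu$.

\smallskip
\textit{Injectivity.} Suppose $\kappa\phi=\kappa\psi=f$, and put $\lambda:=|u|\mu$. Since $|u|\le\phi+\psi$, \eqref{eq:slack} gives
\[
\lambda\{H:x,x'\notin H\}\le f(x)+f(x')-d(x,x').
\]
So Lemma~\ref{Lem:antipodal} applies, and $\supp\lambda$ shatters no three-point set. We now argue as in the polynomial proof of the Sauer--Shelah lemma. For distinct $x,y,z$ there is a choice of signs with
\[
(1\pm\chi_x)(1\pm\chi_y)(1\pm\chi_z)=0\quad\text{on }\supp\lambda.
\]
Also $\chi_x^2=1$. Hence every polynomial in the functions $\chi_x$ agrees on $\supp\lambda$ with one of degree at most two. Monomials of even degree have integral zero against $u\mu$ by symmetry, and those of degree one have integral zero by \eqref{eq:diff}. The indicator function of $[A|B]$ is a polynomial in the $\chi_x$. So the finite signed Radon measure $u\mu$ vanishes on all compact open sets. Thus $u=0$ almost everywhere, a contradiction.

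\smallskip
\textit{The estimate.} Let $n<\infty$. The total mass of $\nu$ is $D:=d_1(\phi,\psi)$. The octahedral families are disjoint and each has $\nu$-measure less than $D$. So for all small $\eta>0$ we have $\eta<D$ and $\nu(O)\le D-\eta$ for every $O$.

On $\{u>0\}$ both $\psi(H)$ and $\phi(H^c)$ are positive, and this set contains no complementary pair. By inner regularity and Lemma~\ref{Lem:compact}, there is a compact set $K\subset\supp\mu\cap\{u>0\}$ with $\nu(K)>D-\eta$ such that any two members meet and the complements of any two members meet. Note that $K$ is contained in no $O$. By Lemma~\ref{Lem:helly}(b), one finite set $Y$ witnesses all these intersections. Put $K_y:=\{H\in K:y\in H\}$. The same lemma, applied to $K$ and to the family of complements, gives for every $y\in Y$ points $y^\pm\in Y$ with
\[
K_{y^-}\subset K\setminus K_y\subset K_{y^+}.
\]

Let $Z$ be the set of $z\in Y$ for which there is $\hat z\in Y$ with $K_{\hat z}=K\setminus K_z$. Clearly $\hat z\in Z$ too. Suppose $K_y$ is maximal among the sets $K_{y'}$, $y'\in Y$. Then the inclusions $K_y\subset K\setminus K_{y^-}\subset K_{(y^-)^+}$ are equalities, so $y\in Z$. It follows that any two members of $K$ meet in $Z$.

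Let $T_1,\dots,T_m$ be the distinct traces of $K$ on $Z$. Each separates every pair $z,\hat z$. For $i\ne j$, take $z\in T_i\cap T_j$ and $z'$ in the symmetric difference of $T_i$ and $T_j$. The points $z,\hat z,z',\hat z'$ show that the two corresponding splits of $Z$ are incompatible. Hence $m\le n$. Apply Lemma~\ref{Lem:antipodal} to the counting measure on the family $\mathcal T$ of the sets $T_i$ and $Z\setminus T_i$. By Lemma~\ref{Lem:oct}(b), $\mathcal T$ is not octahedral, so it shatters no three-point set.

We claim that for each $i$ some pair $z,z'\in Z$ is separated by $T_i$ and by no other $T_j$. Choose a pair separated by $T_i$ for which the set $J$ of separating indices is minimal, and suppose $j\in J\setminus\{i\}$. By incompatibility, some $p\in Z$ lies on the side of $z$ for $T_i$ and on the side of $z'$ for $T_j$. Since $\{z,z',p\}$ is not shattered, either none or all of the $T_k$ with $k\notin J$ separate $p$ from $\{z,z'\}$. Consider the pair $p,z'$ in the first case and the pair $z,\hat p$ in the second. Its set of separating indices contains $i$ and lies in $J\setminus\{j\}$. This contradicts minimality and proves the claim.

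Choose $i$ with $\nu\{H\in K:H\cap Z=T_i\}\ge\nu(K)/n$, and take $z,z'$ as in the claim. By \eqref{eq:diff},
\[
2\,d_\infty(\kappa\phi,\kappa\psi)\ge\Bigl|\int(\chi_z-\chi_{z'})\,d\nu\Bigr|\ge\frac{2(D-\eta)}n-2\eta .
\]
Letting $\eta\to0$ gives \eqref{eq:bilip}. The remaining assertions follow from Lemma~\ref{Lem:box}(a).
\end{proof}

The next lemma will take the place of the local rank condition.

\begin{Lem}\label{Lem:four}
Let $S_1,S_2$ be incompatible splits from a weakly compatible family. Choose a point in each of their four quadrants, that is, in each intersection of a side of $S_1$ with a side of $S_2$. Then every split from the family that is incompatible with both $S_1$ and $S_2$ separates two of these points.
\end{Lem}
\begin{proof}
Suppose that a side $H$ of such a split contains none of the four points. Let $H_i$ be a side of $S_i$. The sets $H,H_1,H_2$ avoid a common point, and $H_1\cap H_2\not\subset H$. By Lemma~\ref{Lem:helly}(a), $H$ misses $H_1\cap H_2^c$ or $H_1^c\cap H_2$. Replacing $H_2$ by $H_2^c$, we see that $H$ also misses one of the other two quadrants. So $H$ misses a side of $S_1$ or of $S_2$, a contradiction.
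\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:cells}]
Only finitely many $d$-splits separate two given points. Hence $\supp\mu$ is the discrete set $U$ of all sides of $d$-splits, and we regard elements of $Q$ as functions on $U$. Such a function lies in $\B$ if and only if it is never positive on two disjoint non-complementary sets.

Let $\phi\in\B$ and $x\in X$. The splits on which $0<\phi<1$ are pairwise incompatible, so there are finitely many of them by Lemma~\ref{Lem:four}. Since $\kappa\phi(x)<\infty$, only finitely many sets $H$ avoiding $x$ have $\phi(H)=1$. Thus $\phi$ differs from $\phi_x$ on finitely many splits.

It follows that $\B$ is a union of finite-dimensional faces of $[0,1]^{\cS}$. Its vertices are the choices of pairwise intersecting sides that differ from $\phi_x$ on finitely many splits. A finite-dimensional face belongs to $\B$ as soon as all its vertices do. This is the cube complex dual to the wall space $(X,\cS)$. With Euclidean unit cubes it is CAT(0), and every finite family of pairwise incompatible splits spans a cube \cite{ChaN,Nic}.

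Suppose $\kappa$ is not injective on a cube $C$. Then $C$ contains some $\B_O$, by Theorem~\ref{Thm:main}(2) and Lemma~\ref{Lem:box}(a). The splits spanning $C$ are pairwise incompatible, so $C=\B_O$ by Lemma~\ref{Lem:oct}(a). Thus
\begin{equation}\label{eq:cubes}
\text{$\kappa$ is injective on every cube other than the boxes $\B_O$.}
\end{equation}

Let $f=\kappa\phi$. The finitely many sets $H$ that avoid $x$ and have $\phi(H)>0$ share a point $y$, by Lemma~\ref{Lem:helly}(a). Then $\{x,y\}\in A(f)$ by \eqref{eq:slack}. So $\E(X,d)=\E'(X,d)$. By \eqref{eq:slack} and Lemma~\ref{Lem:onto}, the preimage of $[f]$ is
\[
C_f:=\{\psi\in Q:\psi(H)=0\text{ whenever $H\in U$ avoids some pair in }A(f)\}.
\]
This is a cube of $\B$, since its free coordinates separate every pair in $A(f)$ and so are finite in number. By \eqref{eq:cubes}, $[f]=\kappa(C_f)$ is a parallelotope or some $\kappa(\B_O)$. If $\phi$ is interior to $\B_O$, then $C_f\supset\B_O$, and equality holds by \eqref{eq:cubes}. So each $\kappa(\B_O)$ is a cell, and (i) is equivalent to (ii). Clearly (iii) implies (ii).

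Finally assume (i), so that $\kappa$ is bijective. The function $\phi$ takes finitely many values. By \eqref{eq:slack}, there is therefore $c>0$ with $f(x)+f(y)-d(x,y)\ge c$ for all $\{x,y\}\notin A(f)$. Hence for $g\in[f]$ and small $t>0$ we have $f+t(f-g)\in[f]$. So $f$ lies in the relative interior of $[f]$, and $\phi$ lies in that of $C_f$. Since $\phi$ was arbitrary, every cube is some $C_f$. This proves (iii).
\end{proof}

\section{The CAT(0) Metric on the Injective Hull and Cocompact Actions}\label{sec:cat}

We use the following theorem of Bowditch \cite{Bow}. A complete connected median metric space $(M,d_1)$ of rank at most $n<\infty$ carries a canonical, hence isometry-invariant, CAT(0) metric $\sigma$ with $d_1/\sqrt n\le\sigma\le d_1$. In the octahedral-free case, this and \eqref{eq:bilip} already give the CAT(0) metric we want. In general we must also replace each box by a Euclidean rhombic dodecahedron. We call a pseudometric CAT(0) if its metric quotient is.

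\begin{proof}[Proof of Theorem~\ref{Thm:main}(3)]
Let $n<\infty$, and let $\sigma$ be Bowditch's metric on $\B$. For each octahedral $O$, with $w$ as in \eqref{eq:w}, define pseudometrics on $\B$ by
\[
\sigma_O(\phi,\psi):=\sigma(\pi_O\phi,\pi_O\psi),\qquad
e_O(\phi,\psi):=\frac{\|w(\pi_O\phi,\pi_O\psi)\|_2}{\sqrt{3n}} .
\]
Relabelling the parts changes $w$ by a signed permutation, so $e_O$ is canonical. Since $\|w\|_2\le\sqrt3\,d_1$ on $\B_O$, we have $e_O\le\sigma_O$. For a finite set $I$ of octahedral families put
\[
\rho_I:=\sigma-\sum_{O\in I}(\sigma_O-e_O).
\]
We show by induction that $\rho_I$ is a CAT(0) pseudometric. Assume this for $I$, let $O\notin I$, and write $\pi:=\pi_O$. Consider the following property of a function $\tau$ on $\B\times\B$:
\begin{equation}\label{eq:add}
\tau(\phi,\psi)=\tau(\phi,\pi\phi)+\tau(\pi\phi,\pi\psi)+\tau(\pi\psi,\psi)
\quad\text{whenever }\pi\phi\ne\pi\psi .
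\end{equation}
By Lemma~\ref{Lem:box}(c), $\pi$ is locally constant outside $\B_O$. So if $\pi\phi\ne\pi\psi$, every path from $\phi$ to $\psi$ meets $\B_O$, first at $\pi\phi$ and last at $\pi\psi$. Hence $\sigma$ satisfies \eqref{eq:add}.

Let $O'\ne O$. These families are disjoint, so $\pi(\B_{O'})$ is a single point $v$ and $\pi_{O'}(\B_O)$ is a single point $v'$. Suppose $\pi\phi\ne v$. A path from $\phi$, stopped when it first meets $\B_O$, stays in one fibre of $\pi$ and thus avoids $\B_{O'}$. So $\pi_{O'}\phi=v'$. In \eqref{eq:add} at least one of $\pi\phi,\pi\psi$ differs from $v$. It follows that $\sigma_{O'}$ and $e_{O'}$ satisfy \eqref{eq:add}. They also vanish on $\B_O\times\B_O$.

Thus $\rho_I$ satisfies \eqref{eq:add} and equals $\sigma$ on $\B_O$. In other words, $(\B,\rho_I)$ is obtained from $(\B_O,\sigma)$ by attaching at each gate $v$ the fibre $\pi^{-1}(v)$. By \eqref{eq:add} these fibres are convex, hence CAT(0). The pseudometric $\rho_{I\cup\{O\}}$ is obtained by attaching the same six fibres to $(\B_O,e_O)$, whose metric quotient is a convex Euclidean polytope. Gluing CAT(0) spaces at a point gives a CAT(0) space \cite[II.11.1]{BriH}. This completes the induction. The same argument works with every $e_O$ replaced by $0$, and the non-negativity of the resulting pseudometrics gives
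\begin{equation}\label{eq:sum}
\textstyle\sum_O\sigma_O\le\sigma .
\end{equation}

Let $\rho$ be the limit of the decreasing net $(\rho_I)$. It is an $\Isom(X)$-invariant pseudometric. Fix $\phi,\psi$ and put $\delta:=d_\infty(\kappa\phi,\kappa\psi)$. If both points lie in some $\B_O$, then $\rho(\phi,\psi)=e_O(\phi,\psi)$ lies between $\delta/\sqrt{3n}$ and $\delta/\sqrt n$. Otherwise, for every $O$ one of $\pi_O\phi,\pi_O\psi$ is a gate, and Lemma~\ref{Lem:box}(b) gives $e_O(\phi,\psi)\ge\sigma_O(\phi,\psi)/\sqrt{3n}$. With \eqref{eq:sum} and \eqref{eq:bilip} we get
\[
\frac{\delta}{\sqrt3\,n}\le\frac{\sigma(\phi,\psi)}{\sqrt{3n}}\le\rho(\phi,\psi)\le d_1(\phi,\psi)\le n\delta .
\]
So $\rho$ descends to a complete metric on $\E(X,d)$ with the stated bounds.

The CAT(0) four-point condition passes to pointwise limits, so $\rho$ satisfies it. If $\xi$ is a $\rho_I$-midpoint of $\phi$ and $\psi$, then $\rho(\phi,\xi)$ and $\rho(\xi,\psi)$ are at most $\frac12\rho_I(\phi,\psi)$. So $\rho$ has approximate midpoints. A complete metric with these two properties is CAT(0) \cite[II.1.11]{BriH}.

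Now let $n=\infty$. For each $m\ge5$, some finite $Y\subset X$ has $m$ pairwise incompatible $d|_Y$-splits. They span an $m$-cube in the Buneman complex of $Y$. By \eqref{eq:cubes}, $\E(Y,d)$ has a cell of some dimension $m'\ge m$. This cell is isometric to a subset of $\ell_\infty^{m'}$ with non-empty interior, and $\E(Y,d)$ embeds isometrically in $\E(X,d)$ \cite[Theorem~4.3 and Proposition~3.5]{Lan}. Hence $\E(X,d)$ contains a rescaled copy of every finite metric space, in particular of every Hamming cube $\{0,1\}^k$.

In a CAT(0) space, the sum of the squared diagonals of a quadrilateral is at most the sum of its squared sides. By Enflo's argument \cite{Enf}, an embedding of $\{0,1\}^k$ in such a space has distortion at least $\sqrt k$. So $\E(X,d)$ has no bi-Lipschitz embedding in a CAT(0) space.
\end{proof}

For the rest of this section, $X$ is a graph as in Theorem~\ref{Thm:groups}. By Remark~\ref{Rem:atomic}, Theorem~\ref{Thm:cells} applies. We keep the notation $U$ and call $\mu\{H\}$ the \textit{weight} of $H\in U$. Every edge is cut either by one $d$-split of weight $1$ or by two of weight $\frac12$. An equality $d(x,z)=d(x,y)+d(y,z)$ passes to each summand $\delta_S$. So the members of $U$ are convex, and in particular connected.

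\begin{Lem}\label{Lem:voronoi}
For each $x\in X$, the set
\[
V_x:=\{\phi\in\B:\kappa\phi(x)<1+\textstyle\inf_X\kappa\phi\}
\]
lies in a finite subcomplex of $\B$.
\end{Lem}
\begin{proof}
For $d(x,y)=2$ put $\cA_y:=U\cap[y|x]$, a family of total weight $2$. Let $\cA$ be the union of these families, which is finite. Choose a finite set $W$ that contains the closed $2$-ball about $x$ and meets every non-empty intersection $A\cap A'$ with $A,A'\in\cA$. We show that every $\phi\in V_x$ vanishes on all $H\in U$ disjoint from $W$. Then $\phi$ agrees with $\phi_x$ except on the finitely many splits that separate points of $W$, and the lemma follows.

So let $H\in U$ be disjoint from $W$. If $A,A'\in\cA$ meet, then $A\cap A'\not\subset H$. The sets $A,A',H$ all avoid $x$, so $A\cap H$ and $A'\cap H$ are nested by Lemma~\ref{Lem:helly}(a). Thus any two traces of $\cA$ on $H$ are nested or disjoint.

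Put $C_y:=H\cap\bigcap\cA_y$. Each $z\in H$ lies in $C_y$ for a point $y$ on a geodesic from $x$ to $z$, by convexity of the sets $A^c$. Each non-empty $C_y$ is the trace of a member of $\cA_y$. Hence the distinct maximal sets among the $C_y$ form a partition $C_1,\dots,C_r$ of $H$, and we can write $C_k=C_{y_k}=A_k\cap H$ with $A_k\in\cA_{y_k}$. Put $y:=y_1$.

We claim that the members of $\cA_y$ containing $H$ have total weight at least $\frac32$. This is clear if $r=1$, so let $r\ge2$. An edge between $C_k$ and $C_l$, $k\ne l$, is cut by the splits of $A_k$ and of $A_l$. These splits are distinct, since $A_k\neq A_l$ and both sets avoid $x$. So both have weight $\frac12$, and no other split cuts that edge. As $H$ is connected, $A_1$ has weight $\frac12$.

Let $A\in\cA_y\setminus\{A_1\}$. It contains $C_1$, so it is none of the $A_k$, and it cuts no edge between two classes of the partition. If $A$ contains $C_k$, it therefore meets each adjacent class $C_l$. For $l\ne1$ the trace $A\cap H$ is not contained in $C_l$, so it contains $C_l$. By connectedness, $A\supset H$. This proves the claim.

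Now let $\phi\in\B$ with $\phi(H)>0$. If $A\in\cA_y$ contains $H$, then $A^c$ and $H$ are disjoint and both avoid $y$. So $\phi(A)=1$. Consequently
\[
\kappa\phi(x)-\kappa\phi(y)=\sum_{A\in\cA_y}\mu\{A\}\,(2\phi(A)-1)\ge\tfrac32-\tfrac12=1,
\]
and $\phi\notin V_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:groups}]
The sets $V_x$ cover $\B$. Fix $o\in X$. If $\phi\in V_x$ and $d_1(\phi,\phi_o)\le R$, then $d(o,x)\le\kappa\phi(o)+\kappa\phi(x)\le2R+1$. There are finitely many such $x$. By Lemma~\ref{Lem:voronoi}, every $d_1$-ball lies in a finite subcomplex. Edges have length at most $1$, so $\B$ is locally finite, and its closed balls are compact. The map $\kappa$ sends closed balls about $\phi_o$ onto closed balls about $d(o,\cdot)$. Hence $\E(X,d)$ is proper.

Let $\Gamma$ be a group as in the statement. Its actions on $\B$ and $\E(X,d)$ are proper, because both spaces contain $X$ isometrically and equivariantly. We have $\gamma V_x=V_{\gamma x}$ for $\gamma\in\Gamma$, and there are finitely many vertex orbits. So the translates of one finite subcomplex cover $\B$, and the translates of its compact image cover $\E(X,d)$.
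\end{proof}

\section{Examples}\label{sec:ex}

We use one more result of \cite{BanD}. On a finite set, a positive combination of weakly compatible split metrics is totally split-decomposable, and its coefficients are the isolation indices. By restriction to finite subsets and Theorem~\ref{Thm:dec}, the same holds for any pointwise convergent combination on an arbitrary set.

\begin{Expl}
Let $X$ be the boundary of a compact Riemannian disc, with distances measured in the disc. If $a,b,c,e$ lie in cyclic order, then geodesics from $a$ to $c$ and from $b$ to $e$ meet. This gives Kalmanson's inequalities
\[
d(a,c)+d(b,e)\ge\max\{d(a,b)+d(c,e),\ d(a,e)+d(b,c)\}.
\]
By \cite{CheF}, every finite subspace is totally split-decomposable. Since $X$ is connected, $\cS$ is empty, and the whole metric is carried by a measure without point masses. By Theorem~\ref{Thm:main}, $\kappa$ is a bijection from a median space onto $\E(X,d)$.

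For the round hemisphere, $X$ is the geodesic circle, whose hull was described in \cite{LMWWZ}. Here every member of $\supp\mu$ separates all antipodal pairs, so $\B=Q$ by \eqref{eq:slack}. This space is not compact, whereas $\E(X,d)$ is. So $\kappa^{-1}$ need not be continuous when the split rank is infinite.
\end{Expl}

\begin{Expl}\label{Ex:cycles}
The metric of the cycle $C_{2n}=\Z/2n$ is the sum of the $n$ split metrics with sides $H_k=\{k,\dots,k+n-1\}$. These splits are weakly compatible and pairwise incompatible, so $\B=[0,1]^n$. Let $n$ be odd. Put $\psi(H_k)=1$ for even $k$ and $\psi(H_k)=0$ for odd $k$, and let $\phi=1-\psi$. Then $d_1(\phi,\psi)=n$, while $|\kappa\phi-\kappa\psi|\equiv1$. So \eqref{eq:bilip} is sharp.

Now glue the cycles $C_{2k}$, $k\ge2$, at one vertex $o$. Splits from different cycles are compatible, while three splits violating weak compatibility are pairwise incompatible. So the path metric is integer-valued, totally split-decomposable and octahedral-free. Its hull has cells of unbounded dimension containing $d(o,\cdot)$. Thus Theorem~\ref{Thm:cells} applies, although the local rank condition of \cite{Pav} fails.
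\end{Expl}

\begin{Expl}
Let $\Gamma=(\Z/6)*\Z^2$, generated by $\pm1,\pm2\in\Z/6$ and the standard generators of $\Z^2$. The blocks of the Cayley graph are octahedra and square grids. The metric of an octahedron is half the sum of the four split metrics of an octahedral system. That of a grid is the sum of its horizontal and vertical split metrics. As in the previous example, the word metric is totally split-decomposable.

The group is not hyperbolic and $\cS$ is not octahedral-free, so \cite[Theorem~1.2]{Pav} does not apply. Nevertheless, $\Gamma$ acts properly and cocompactly on its injective hull by Theorem~\ref{Thm:groups}. This hull has infinitely many dodecahedral cells, and it carries an invariant CAT(0) metric by Theorem~\ref{Thm:main} with $n=4$.
\end{Expl}

\end{document}
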